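\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\add}{\operatorname{\mathsf{add}}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\UHom}{\operatorname{\underline{Hom}}\nolimits}
\newcommand{\UEnd}{\operatorname{\underline{End}}\nolimits}
\newcommand{\kD}{\operatorname{D}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}\nolimits}
\newcommand{\thick}{\operatorname{\mathsf{thick}}\nolimits}
\newcommand{\CM}{\operatorname{\mathsf{CM}}\nolimits}
\newcommand{\UCM}{\operatorname{\underline{\mathsf{CM}}}\nolimits}
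\newcommand{\Alt}{\operatorname{Alt}\nolimits}
\newcommand{\Db}{{\mathsf D}^{\rm b}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title[Higher preprojective algebras and higher Bruhat orders]{Cluster tilting and tilting for higher preprojective algebras and higher Bruhat orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an Iwanaga-Gorenstein algebra $\Pi(w)$ to each element $w$ of the higher Bruhat order $B(n+d,d)$. Its Cohen-Macaulay modules form a stably $(d+1)$-Calabi-Yau category of modules over the $(d+1)$-preprojective algebra $\Pi$ of type $A_n$. Every maximal chain below $w$ gives a $(d+1)$-cluster tilting object, which is a silting object of the graded stable category. In particular, fine zonotopal tilings of cyclic zonotopes of any dimension are realized as cluster tilting modules, and their flips as iterated mutations. This answers, in type $A$, Iyama's question of what replaces Coxeter groups for higher preprojective algebras.
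\end{abstract}
\maketitle

\section{Introduction}

The representation theory of a preprojective algebra is closely tied to its Coxeter group.
For each element $w$ of this group, Buan-Iyama-Reiten-Scott \cite{BIRS} defined an Iwanaga-Gorenstein algebra $\Pi(w)$ whose stable category of Cohen-Macaulay modules is $2$-Calabi-Yau, and they obtained a cluster tilting object from each reduced expression of $w$ (see also \cite{GLS}).
Amiot-Reiten-Todorov \cite{ART} identified this category with a cluster category.
Kimura \cite{Ki} proved that the same objects are silting in the graded stable category, and that they are tilting for $c$-ending and $c$-starting expressions. Further tilting objects were found in \cite{KMY}.

Higher Auslander-Reiten theory has its own preprojective algebras.
By Iyama-Oppermann \cite{IO13}, the $(d+1)$-preprojective algebra of a $d$-representation finite algebra is self-injective, and its stable category is a $(d+1)$-cluster category.
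For $d=1$ this is the case where $w$ is the longest element.
In his ICM address, Iyama asked whether the results of \cite{BIRS,ART,Ki} have analogues for higher preprojective algebras, and which combinatorial structure would take the place of Coxeter groups \cite[Problem 5.19]{I18}.

We show that in type $A$ this structure is the family of {\it higher Bruhat orders} $B(N,d)$ of Manin-Schechtman \cite{MS}.
The poset $B(N,1)$ is the weak order on the symmetric group.
The elements of $B(N,d+1)$ are the maximal chains of $B(N,d)$ up to commutation, and they are also the fine zonotopal tilings of the $(d+1)$-dimensional cyclic zonotope with $N$ generators \cite{KV,Z}.
We call a maximal chain from the minimum to $w$ a {\it reduced expression} of $w$.

Let $\Pi$ be the $(d+1)$-preprojective algebra of type $A_n$, and put $N=n+d$.
For a subset $I$ of $\{1,\dots,N\}$, viewed as a word in $0$ and $1$, we construct a $\Pi$-module $M_I$ with a basis indexed by the subwords $1010\cdots$ of length $d+1$.
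For $w\in B(N,d)$, let $P(w)$ be the direct sum of the $M_I$ over the vertices $I$ of the tiling $w$, and let
\[\Pi(w):=\End_\Pi(P(w)).\]
For the maximum $w_0$ we have $P(w_0)=\Pi$.
For $d=1$, the $M_I$ are the factor modules of indecomposable projective modules given by Young diagrams, and the $\Pi(w)$ are the algebras of \cite{BIRS}.
Our first result is the higher analogue of the theorem of Buan-Iyama-Reiten-Scott.

\begin{theorem}[Theorem \ref{main}]
Let $w\in B(N,d)$.
\begin{itemize}
\item[(a)] The algebra $\Pi(w)$ is Iwanaga-Gorenstein, and $\CM\Pi(w)$ is equivalent to an extension closed subcategory $\cC(w)$ of $\mod\Pi$. The map $w\mapsto\cC(w)$ is injective and order preserving.
\item[(b)] The stable category $\UCM\Pi(w)$ is $(d+1)$-Calabi-Yau.
\item[(c)] Each reduced expression $\bw$ of $w$ gives a $(d+1)$-cluster tilting object $M(\bw)$ of $\cC(w)$.
\end{itemize}
\end{theorem}

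The case $w=w_0$ categorifies the next higher Bruhat order.

\begin{theorem}[Theorem \ref{tilings}]\label{intro2}
Sending a tiling to the direct sum of the $M_I$ over its vertices gives an injection from $B(N,d+1)$ to the set of isomorphism classes of basic $(d+1)$-cluster tilting $\Pi$-modules.
A flip corresponds to a $\lceil d/2\rceil$-fold mutation at one indecomposable summand.
\end{theorem}

Our third result concerns the graded stable category, and gives higher analogues of the three main theorems of \cite{Ki}.
The role of the Coxeter element is played by an element $c\in B(N,d)$, and every $w$ containing $c$ has a reduced expression which {\it ends with $c$} (Definition \ref{ending}, Lemma \ref{existence}).

\begin{theorem}[Theorems \ref{silting}, \ref{tilting} and \ref{cluster}]
For any reduced expression $\bw$ of any $w\in B(N,d)$, the object $M(\bw)$ is silting in $\UCM^{\Z}\Pi(w)$.
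If $\bw$ ends with $c$, then $M(\bw)$ is tilting, its endomorphism algebra $A$ has global dimension at most $d+1$, and there are triangle equivalences
\[\Db(\mod A)\simeq\UCM^{\Z}\Pi(w),\qquad \mathsf{C}_{d+1}(A)\simeq\UCM\Pi(w)\]
compatible with the canonical functors, where $\mathsf{C}_{d+1}(A)$ is the $(d+1)$-cluster category.
\end{theorem}

The proofs rest on a closed formula for the extension groups between the modules $M_I$ (Theorem \ref{ext}).
For $d=1$ it gives the known relation between extensions and weak separation \cite{JKS,BB}.

The closest earlier result to Theorem \ref{intro2} is due to Oppermann-Thomas \cite{OT}, who categorified triangulations of even dimensional cyclic polytopes.
Williams \cite{W} extended this to odd dimensions and to the higher Stasheff-Tamari orders, and non-intertwining collections were studied algebraically in \cite{MW}.
For the interpretation of $B(N,2)$ by maximal green sequences of ordinary preprojective algebras, see \cite{GW}.
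We do not treat higher preprojective algebras of other types, and we do not decide whether $\UCM^{\Z}\Pi(w)$ has a tilting object for every $w$.

Section \ref{prelim} collects the combinatorics and the general facts which we need.
In Section \ref{modules} we define the modules $M_I$ and compute their extensions.
Cluster tilting objects are treated in Section \ref{ct}, silting and tilting objects in Section \ref{st}, and cluster categories in Section \ref{cc}.

Throughout, $K$ is an algebraically closed field, $\kD=\Hom_K(-,K)$, and modules are finite dimensional left modules.
Morphisms are composed from left to right.
A superscript $\Z$ refers to graded modules and morphisms of degree zero, and $X(j)_i=X_{i+j}$.
We write $[N]=\{1,\dots,N\}$.
We fix $n,d\geq1$ and put
\[m=d+1,\qquad N=n+d,\qquad r=\lfloor m/2\rfloor .\]

\section{Preliminary}\label{prelim}

\subsection{Higher Bruhat orders}
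For $Y=\{y_1<\dots<y_{m+1}\}\subset[N]$, put $Y_j=Y\setminus\{y_j\}$.
A set $w$ of $m$-subsets of $[N]$ is {\it consistent} if $\{j\mid Y_j\in w\}$ is an initial or a final segment of $[m+1]$ for every $Y$.
The {\it higher Bruhat order} $B(N,d)$ is the set of consistent sets, with the order generated by the inclusions which add one element.
Let $w_0$ be the set of all $m$-subsets.
A {\it reduced expression} of $w$ is an enumeration $\bw=(X_1,\dots,X_l)$ of $w$ such that each $w^{(t)}=\{X_1,\dots,X_t\}$ is consistent.

In a reduced expression $\bw$ of $w_0$, the sets $Y_j$ occur with $j$ increasing or with $j$ decreasing.
Let $U(\bw)$ be the set of those $Y$ for which $j$ decreases.
This is the complement of the usual inversion set; note that complements of consistent sets are consistent.

\begin{proposition}[\cite{MS,Z}]\label{ms}
The following holds for any $d\geq0$.
\begin{itemize}
\item[(a)] $B(N,d)$ has minimum $\emptyset$ and maximum $w_0$. Thus every element has a reduced expression, and every reduced expression extends to one of $w_0$.
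\item[(b)] The sets $U(\bw)$ are exactly the elements of $B(N,d+1)$.
\end{itemize}
\end{proposition}

We identify $I\subset[N]$ with the word whose $i$-th letter is $1$ if $i\in I$ and $0$ otherwise.
Let $\Alt^+(I)$ (resp.\ $\Alt^-(I)$) be the set of $m$-subsets on which $I$ reads $1010\cdots$ (resp.\ $0101\cdots$).
On such a subset we say that $I$ {\it alternates with sign} $+$ (resp.\ $-$).

\begin{definition}
For $w\in B(N,d)$ and a reduced expression $\bw$ of $w$, put
\[V(w)=\{I\subset[N]\mid \Alt^+(I)\subset w,\ \Alt^-(I)\cap w=\emptyset\},\qquad V(\bw)=\bigcup_{t=0}^{l}V(w^{(t)}).\]
\end{definition}

The set $V(w)$ is the vertex set of the tiling corresponding to $w$.
The next two lemmas are known in that language \cite{GP,DKK}.
We prove them directly, so that no geometry is needed.

\begin{lemma}\label{step}
Assume that $w$ and $w'=w\sqcup\{X\}$ are consistent.
One can prescribe letters at the positions outside $X$ so that the following holds.
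Let $F$ be the set of words with these letters, and let $I^\pm\in F$ be the word with $X\in\Alt^\pm(I^\pm)$. Then
\[V(w)\setminus V(w')=\{I^-\},\quad V(w')\setminus V(w)=\{I^+\},\quad F\setminus\{I^+,I^-\}\subset V(w)\cap V(w').\]
\end{lemma}
\begin{proof}
For $X'\neq X$, put $\sigma(X')=+$ if $X'\in w$ and $\sigma(X')=-$ otherwise.
Let $y\notin X$, and write $Y=X\cup\{y\}$ and $y=y_k$.
As both $w$ and $w'$ are consistent, $\sigma(Y_j)$ takes one value for $j<k$ and the opposite value for $j>k$.
The element $y$ has position $k-1$ in $Y_j$ for $j<k$, and position $k$ for $j>k$.
Hence there is a unique letter with the following property: a word alternating on some $Y_j$ with $j\neq k$ does so with sign $\sigma(Y_j)$ if and only if it has this letter at $y$.
We prescribe this letter.

A word which alternates on $X$ also alternates on some $Y_j$ with $j\neq k$.
Indeed, delete a neighbour of $y$ in $Y$ with the same letter as $y$; if there is none, then $y$ is an end of $Y$ and we delete the other end.
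So the symmetric difference of $V(w)$ and $V(w')$ is contained in $\{I^+,I^-\}$.

It remains to show that if a word in $F$ alternates on $X'\neq X$ with sign $s$, then $\sigma(X')=s$.
We use induction on $|X'\setminus X|$, the case of one element being settled above.
Otherwise choose $x\in X\setminus X'$, and write $Y=X'\cup\{x\}$ and $X'=Y_k$.
Suppose that $Y\setminus X$ has elements on both sides of $x$, and let $y_a<x<y_b$ be the nearest ones.
The elements of $Y_a\setminus X$ have the same positions in $Y_a$ as in $Y_k$.
Changing letters in $X$, we get a word in $F$ alternating on $Y_a$ with sign $s$.
Thus $\sigma(Y_a)=s$, and likewise $\sigma(Y_b)=s$.
If $Y\setminus X$ lies on one side of $x$, let $y_a$ be its nearest and $y_b$ its farthest element.
The same argument gives $\sigma(Y_a)=s$ and $\sigma(Y_b)=-s$.
In both cases consistency gives $\sigma(Y_k)=s$.
\end{proof}

When the lemma is applied to $w^{(t-1)}\subset w^{(t)}$, we say that $I^+$ is {\it born} and that $I^-$ {\it dies} at step $t$.
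A given word lies in $V(w^{(t)})$ for $t$ in an interval.
Hence $V(\bw)$ consists of $V(\emptyset)$ and of $l$ further words, one born at each step.

\begin{lemma}\label{vertices}
\begin{itemize}
\item[(a)] $V(w)$ determines $w$.
\item[(b)] For a reduced expression $\bw$ of $w_0$ we have $V(\bw)=V(U(\bw))$, where the right hand side is defined with $m+1$ in place of $m$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $w=\bigcup_{I\in V(w)}\Alt^+(I)$ by induction along a reduced expression.
Indeed, in Lemma \ref{step}, any $X'\in\Alt^+(I^-)$ still occurs for the word obtained from $I^-$ by changing a letter in $X\setminus X'$.

(b) If $I\in V(w^{(t)})$ alternates on $Y$ with sign $+$, then $Y_{m+1}\in w^{(t)}$ and $Y_1\notin w^{(t)}$, so $Y\in U(\bw)$.
The sign $-$ is similar, and so $V(\bw)\subset V(U(\bw))$.
The set $V(\emptyset)$ consists of the words $0^*1^*0^*\cdots$ with $m$ possibly empty blocks, and has $\sum_{i<m}\binom{N}{i}$ elements.
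By Lemma \ref{step}, $|V(w)|$ is independent of $w$.
Applying this also to $B(N,d+1)$, we see that both sides have $\sum_{i\leq m}\binom{N}{i}$ elements.
\end{proof}

\subsection{Higher preprojective algebras of type $A$}
Let $e_1,\dots,e_m$ be the standard basis of $\Z^m$, and put
\[f_k=(-1)^{k-1}(e_{k-1}-e_{k+1})\qquad(1\leq k\leq m),\]
where $e_0:=e_1$ and $e_{m+1}:=e_m$.
Each $f_k$ moves a unit along one arrow of the $m$-cycle $\cdots\to4\to2\to1\to3\to5\to\cdots$.
Consider the quiver with vertices $a\in\Z_{>0}^m$ such that $\sum_ka_k=N$, and with arrows $x_k:a\to a+f_k$.
The algebra $\Pi$ is defined by the relations $x_jx_k=x_kx_j$, where a path leaving the vertex set is read as zero.
We identify $\Pi$-modules with representations.

Up to the numbering of coordinates, this is the presentation of the {\it $(d+1)$-preprojective algebra of type $A_n$} in \cite[Section 5]{IO11}.
It is finite dimensional and self-injective, and its stable category is $m$-Calabi-Yau \cite{IO13}.
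We put $\deg x_1=1$ and $\deg x_k=0$ for $k>1$.
Then $\Pi_0$ is the higher Auslander algebra of type $A$ of \cite{I11}.

For $z\in\Z^m$, define functions $\ell_1,\dots,\ell_m$ of a variable $p$ by
\begin{equation}\label{lines}
\ell_k(p)=z_k\quad(k\text{ odd}),\qquad \ell_k(p)=z_k+p\quad(k\text{ even}).
\end{equation}
For $0<k<m$, the functions $\ell_k$ and $\ell_{k+1}$ agree at $p_k:=(-1)^{k-1}(z_k-z_{k+1})$.
Put $p_0=0$, $p_m=N$ and $a(z)=(p_k-p_{k-1})_{1\leq k\leq m}$.
The map $z\mapsto a(z)$ identifies $\Z^m/\Z(1,\dots,1)$ with the set of integer vectors of sum $N$, and $a(z+e_k)=a(z)+f_k$.
Hence $\mod^{\Z}\Pi$ is the Serre subcategory of $\Z^m$-graded modules over
\[R=K[x_1,\dots,x_m]\]
which are supported in $\{z\mid p_0<p_1<\dots<p_m\}$.
The degree of a vector at $z$ is $z_1$, and the functor $(-1)$ translates supports by $(1,\dots,1)$.
We write $\Ext_R$ for extensions of $\Z^m$-graded modules.
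The Koszul complex gives a bifunctorial isomorphism
\begin{equation}\label{duality}
\Ext^j_R(X,Y)\simeq\kD\Ext_R^{m-j}(Y,X(-1)).
\end{equation}

\subsection{Frobenius categories}
For $L\in\mod\Pi$, let $L^\perp$ be the category of modules $X$ with $\Ext^j_\Pi(L,X)=0$ for $0<j<m$.
By the Calabi-Yau property, it is equivalent to require $\Ext^j_\Pi(X,L)=0$ for $0<j<m$.
We call $L$ {\it rigid} if $L\in L^\perp$.
We call $L$ an {\it $m$-cluster tilting object} of a subcategory $\cC$ if $\add L=\cC\cap L^\perp$.
The following is a form of Iyama-Yoshino reduction \cite{IY}.

\begin{lemma}\label{frob}
Let $L$ be rigid with $\Pi\in\add L$.
Then $L^\perp$ is a Frobenius category with projective objects $\add L$, and its extension groups agree with $\Ext^j_\Pi$ for $0<j<m$.
If $\End_\Pi(L)$ has finite global dimension, then $L^\perp=\add L$.
\end{lemma}
\begin{proof}
A right $(\add L)$-approximation of $X\in L^\perp$ is surjective, and its kernel lies in $L^\perp$ by the long exact sequence.
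The dual statement also holds, and the claim on extension groups follows by dimension shifting.
If the global dimension is finite, then each object of the Frobenius category $L^\perp$ has finite projective dimension, and so is projective.
\end{proof}

For an Iwanaga-Gorenstein algebra $B$, let $\CM B=\{X\in\mod B\mid\Ext^{>0}_B(X,B)=0\}$.

\begin{theorem}[{\cite[Theorem 1.1]{KIWY}}]\label{kiwy}
Let $\cE$ be a $\Hom$-finite idempotent complete Frobenius category with projective objects $\add P$.
Assume that $\End_\cE(P\oplus M)$ has finite global dimension for some $M\in\cE$.
Then $B=\End_\cE(P)$ is Iwanaga-Gorenstein, $\Hom_\cE(P,-):\cE\to\CM B$ is an equivalence inducing a triangle equivalence of stable categories, and $\underline{\cE}=\thick M$.
\end{theorem}

\section{Modules associated with subsets}\label{modules}

\subsection{Paths and their modules}
A {\it path} is a function $h:\{0,\dots,N\}\to\Z$ with $h(i)-h(i-1)\in\{0,1\}$ for all $i\in[N]$.
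These differences form the {\it word} of $h$.
Paths form a distributive lattice under the pointwise order.
The {\it label} of $i\in[N]$ is $h(i)$ if the $i$-th letter is $1$, and $h(i)-i+1$ if it is $0$.
Thus the labels of successive letters $1$ increase by one, and those of successive letters $0$ decrease by one.
If $h$ has word $I$, put
\[Z(h)=\{(\text{label of }i_1,\dots,\text{label of }i_m)\mid\{i_1<\dots<i_m\}\in\Alt^+(I)\}\subset\Z^m.\]
For $z\in\Z^m$ and $0\leq k\leq m$, we consider the following condition, where $\ell_0(0):=z_1$:
\begin{equation}\tag{$\ast_k$}
h(p_k)\geq\ell_k(p_k)\ \text{ if $k$ is odd},\qquad h(p_k)<\ell_k(p_k)\ \text{ if $k$ is even}.
\end{equation}

\begin{lemma}\label{support}
\begin{itemize}
\item[(a)] We have $z\in Z(h)$ if and only if $p_0<\dots<p_m$ and $(\ast_0),\dots,(\ast_m)$ hold.
\item[(b)] There are an upper set $Z^+(h)$ and a lower set $Z^-(h)$ of $\Z^m$ with intersection $Z(h)$, such that $g\geq h$ implies $Z^+(g)\subset Z^+(h)$ and $Z^-(g)\supset Z^-(h)$.
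\end{itemize}
\end{lemma}
\begin{proof}
Extend all paths to $\Z$ by the same alternating letters outside $[N]$.
For $z\in\Z^m$, let $i_k\in\Z$ be the position with label $z_k$ whose letter is $1$ for odd $k$ and $0$ for even $k$.
Put $i_0=0$ and $i_{m+1}=N+1$.
Then $z\in Z(h)$ means $i_0<\dots<i_{m+1}$.

For $1\leq k\leq m$, the inequality $p\geq i_k$ is equivalent to $h(p)\geq\ell_k(p)$ if $k$ is odd, and to $h(p)<\ell_k(p)$ if $k$ is even.
It follows that $(\ast_k)$ is equivalent to $i_k<i_{k+1}$, and that it implies $i_k\leq p_k<i_{k+1}$. This proves (a).
Let $Z^+(h)$ and $Z^-(h)$ be defined by the conditions $(\ast_k)$ for even and for odd $k$, respectively.
Since $i_k$ increases with $z_k$ for odd $k$ and decreases for even $k$, we obtain (b).
\end{proof}

\begin{definition}
Let $M_h\in\mod^{\Z}\Pi$ be the module with basis $\{v_z\mid z\in Z(h)\}$ and action $x_kv_z=v_{z+e_k}$, where $v_z=0$ for $z\notin Z(h)$.
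For $I\subset[N]$, put $M_I=M_h$, where $h$ is the path with word $I$ and $h(0)=-1$.
A path or a word is {\it null} if its module is zero, that is, if the word lies in $V(\emptyset)$.
\end{definition}

The module $M_h$ is well defined by Lemma \ref{support}, and $M_{h+1}=M_h(-1)$.
Let $\cP$ be the $K$-category whose objects are the paths, with $\cP(g,h)=K$ if $g\geq h$ and $\cP(g,h)=0$ otherwise.
By Lemma \ref{support} (b), for $g\geq h$ we have a morphism
\[\phi_{g,h}:M_g\to M_h,\qquad v_z\mapsto v_z,\]
and these morphisms define a functor $\cP\to\mod^{\Z}\Pi$.

\begin{lemma}\label{proj}
\begin{itemize}
\item[(a)] $M_I$ is generated in degree zero.
\item[(b)] The indecomposable projective $\Pi$-modules are the $M_I$ for the non-null words $I\in V(w_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) In an element of $\Alt^+(I)$ we may replace $i_1$ by any earlier position with letter $1$, and the first such position has label $0$.

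(b) These words are the ones with exactly $m$ blocks which begin with $1$.
Let $a=a(z)$ be a vertex.
The arrow $x_k$ lowers only the coordinate $a_{s(k)}$, where $s$ is the permutation $(1\,2)(3\,4)\cdots$ of $[m]$.
So the projective module generated at $z$ has the monomial basis $\{x^u\mid 0\leq u_k<a_{s(k)}\}$.
Let $h$ be the path with $h(0)=z_1-1$ and word $1^{a_{s(1)}}0^{a_{s(2)}}1^{a_{s(3)}}\cdots$.
Then $h(p_k)=\ell_k(p_k)-1$ for even $k$, so the labels in the $k$-th block are $z_k,\dots,z_k+a_{s(k)}-1$.
Hence $M_h$ is this projective module.
\end{proof}

\subsection{Extension groups}
For paths $g$ and $h$, put $\pi(p)=0$ if $g(p)\geq h(p)$ and $\pi(p)=1$ otherwise.
The {\it crossing number} $\kappa=\kappa(g,h)$ is the number of $i\in[N]$ with $\pi(i)\neq\pi(i-1)$.
We write $\pi=\pi(0)$.

\begin{theorem}\label{ext}
Let $g$ and $h$ be paths.
\begin{itemize}
\item[(a)] If $\kappa=0$, then $\Ext_R^*(M_g,M_h)$ is concentrated in degree $m\pi$. For $g\geq h$ it is spanned by $\phi_{g,h}$.
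\item[(b)] If $\kappa$ and $m$ are both odd, then $\Ext_R^*(M_g,M_h)=0$.
\item[(c)] In all other cases, $\Ext_R^*(M_g,M_h)$ has dimension
\[\binom{\lfloor(\kappa-1)/2\rfloor}{r}.\]
It is concentrated in degree $r$ if $m$ is even, and in degree $r+\pi$ if $m$ is odd.
\end{itemize}
In particular, $\Ext^j_R(M_g,M_h)=0$ for $0<j<m$ whenever $\kappa\leq m$.
\end{theorem}
\begin{proof}
{\it Step 1: a planar model.}
The groups are computed by the Koszul complex
\[\bigoplus_{z\in\Z^m,\ z'-z\in\{0,1\}^m}\Hom_K((M_g)_z,(M_h)_{z'}).\]
We index its basis by $y=z+z'$.
The degree of $y$ is the number of its odd coordinates, and the differential is the signed sum of all basis elements obtained by changing an even coordinate by $\pm1$.

In the $(u,v)$-plane, let $\gamma$ and $\eta$ be the staircase curves through the points
\[\bigl(2p-2g(p)+\tfrac12,\ 2g(p)+\tfrac32\bigr)\quad\text{and}\quad\bigl(2p-2h(p)+\tfrac32,\ 2h(p)+\tfrac12\bigr)\qquad(0\leq p\leq N).\]
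They cross $\kappa$ times.
By a {\it line} we mean a horizontal or vertical line with integer coordinate which meets both curves.
Its {\it parity} is that of its coordinate, and parallel lines are ordered by their coordinates.
For perpendicular lines, write $\lambda\prec\lambda'$ if both curves meet $\lambda$ before $\lambda'$.
To $y$ we attach the lines $\lambda_k:v=y_k$ for odd $k$, and $\lambda_k:u=2-y_k$ for even $k$.
The line $\lambda_k$ meets $\gamma$ in the step with label $\lfloor y_k/2\rfloor=z_k$, and $\eta$ in the step with label $\lceil y_k/2\rceil=z'_k$.
So the basis consists of the chains $\lambda_1\prec\dots\prec\lambda_m$ with $\lambda_1$ horizontal.

The crossings divide the lines into {\it regions} $0,\dots,\kappa$, and a line precedes all perpendicular lines in later regions.
Modulo $2$, the corners of $\gamma$ are at $(\frac12,\frac32)$ and those of $\eta$ are at $(\frac32,\frac12)$.
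A crossing is at $(\frac12,\frac12)$ if $\gamma$ passes above $\eta$, and at $(\frac32,\frac32)$ otherwise.
This gives the following facts for the lines of either direction.
\begin{itemize}
\item[(i)] Let $\lambda$ be a perpendicular line in region $j$. The last line preceding $\lambda$ and the first line following $\lambda$ have parity $\pi+j$, if they exist. The very first line has parity $\pi$, and the very last one has parity $\pi+\kappa$.
\item[(ii)] The first line in a region $j>0$ and the last line in a region $j<\kappa$ have parity $\pi+j+1$, if they exist. They do exist for $0<j<\kappa$.
\end{itemize}

{\it Step 2: eliminating one line.}
Let $J$ be a set of lines with the direction of $\lambda_k$.
Let $C_k(J)$ be the complex spanned by the chains $\lambda_k\prec\dots\prec\lambda_m$ with $\lambda_k\in J$, with the differential described above.
It is the direct sum of the complexes for the maximal intervals in $J$.
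Assume that $J$ is an interval whose first element has parity $\epsilon\in\{0,1\}$.
Then $C_m(J)$ is acyclic if $|J|$ is even, and has cohomology $K$ in degree $\epsilon$ if $|J|$ is odd.
For $k<m$, put
\[J'=\{\lambda\mid\text{the number of lines in $J$ preceding $\lambda$ is odd}\}.\]
We claim that
\begin{equation}\label{elim}
H^*(C_k(J))\simeq H^{*-\epsilon}(C_{k+1}(J')).
\end{equation}
Indeed, for fixed $\lambda_{k+1},\dots,\lambda_m$, the line $\lambda_k$ runs over an initial segment of $J$.
The cohomology in this direction is $K$ in degree $\epsilon$ if $\lambda_{k+1}\in J'$, and zero otherwise.
It is generated by $\min J$ if $\epsilon=1$, and detected by the coefficient of $\min J$ if $\epsilon=0$.
Hence the remaining differential induces that of $C_{k+1}(J')$, and \eqref{elim} follows.

{\it Step 3: iteration.}
Let $G_j$ be the set of lines in region $j$, and $G_{\geq j}$ that of lines in regions $\geq j$, in the direction under consideration.
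We have to compute the cohomology of $C_1(G_{\geq0})$.

Let $\kappa=0$.
By (i), each set $J'$ which occurs consists of all lines following $\min J$, and begins with parity $\pi$.
So the cohomology is $K$ in degree $m\pi$ if a chain exists, and zero otherwise.
In the first case there is a chain all of whose lines have parity $\pi$.
For $\pi=0$ this means $Z(g)\cap Z(h)\neq\emptyset$, that is, $\phi_{g,h}\neq0$. This proves (a).

Let $\kappa>0$.
Call $J$ {\it negligible} if it is empty or consists of the lines of region $0$ following a given perpendicular line of region $0$.
By (i) and (ii), $|J|$ is then even and $J'$ is again negligible.
So negligible sets contribute nothing.
For the other sets which occur, (i) and (ii) give the following.
\begin{itemize}
\item Let $J=G_{\geq j}$, where $j=0$ or $j$ is odd. Then $\epsilon=\pi$, and up to a negligible interval, the maximal intervals of $J'$ are the $G_i$ with $i>j$ even. For odd $j$, the number $|J|$ is odd if and only if $\kappa$ is even.
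\item Let $J=G_i$, where $i>0$ is even. Then $\epsilon=1-\pi$. If $i<\kappa$, then $|J|$ is odd and $J'=G_{\geq i+1}$. If $i=\kappa$, then $|J|$ is even and $J'=\emptyset$.
\end{itemize}
For $m=2r$ we therefore get one class in degree $r$ for each sequence of even numbers $0<i_1<\dots<i_r<\kappa$.
For $m=2r+1$ there is one more step with $J=G_{\geq i_r+1}$.
It kills the class if $\kappa$ is odd, and raises its degree by $\pi$ if $\kappa$ is even.
\end{proof}

\begin{proposition}\label{compare}
\begin{itemize}
\item[(a)] For $j<m$, the groups $\Ext^j$ in $\mod^{\Z}\Pi$ agree with $\Ext^j_R$.
\item[(b)] $\Hom^{\Z}_\Pi(M_g,M_h)$ is spanned by $\phi_{g,h}$ if $g\geq h$, and is zero otherwise.
\item[(c)] The non-zero modules $M_I$ are indecomposable and pairwise non-isomorphic in $\mod\Pi$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The words of $g$ and $h$ alternate, with opposite signs, on the $\kappa(g,h)$ positions where the paths cross.
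So Lemma \ref{proj} and Theorem \ref{ext} give $\Ext_R^j(P,P')=0$ for $0<j<m$ and graded projective $\Pi$-modules $P,P'$.
Since $\mod^{\Z}\Pi$ is a Serre subcategory, the assertion holds for $j\leq1$.
Since $\Pi$ is self-injective, dimension shifting in $Y$ gives $\Ext^j_R(P,Y)=0$ for all $Y\in\mod^{\Z}\Pi$ and $0<j<m$.
Now shift dimensions in the first variable.

(b) is contained in Theorem \ref{ext}.

(c) By (b), $\End_\Pi(M_I)$ is positively graded with degree zero part $K$, and so it is local.
A degree zero endomorphism of $M_h$ which factors through $M_g$ with $g\neq h$ is zero, again by (b). This gives the second claim.
\end{proof}

\subsection{Null paths}
We now show how to transfer resolutions from $\cP$ to $\mod^{\Z}\Pi$.

\begin{lemma}\label{greedy}
For $g\geq h$, we have $\phi_{g,h}=0$ if and only if $g\geq b\geq h$ for some null path $b$.
\end{lemma}
\begin{proof}
The `if' part is clear.
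For the converse we construct a path $b$ between $g$ and $h$.
Start at $b(0)=g(0)$ with the letter $0$, and switch the letter only when repeating it would violate $g\geq b\geq h$.
If there are fewer than $m$ switches, then $b$ is null.
Otherwise let $i_1<\dots<i_m$ be the positions of the first $m$ switches, and let $z\in Z(b)$ be the vector of their labels.
A direct calculation gives $p_k=i_k$ for $0<k<m$.
We have $b(i_k)=h(i_k)$ for odd $k$, and $b(i_k)=g(i_k)$ for even $k$.
Hence $(\ast_k)$ holds for $h$ if $k$ is odd, and for $g$ if $k$ is even.
For $k=m$ we use here that $h(p)$ is non-decreasing and $g(p)-p$ is non-increasing.
Since $g\geq h$, all conditions hold for both paths.
Thus $z\in Z(g)\cap Z(h)$ and $\phi_{g,h}\neq0$.
\end{proof}

A {\it complex of paths} is a bounded complex $C$ of finite direct sums of objects of $\cP$.
We denote by $M_C$ the corresponding complex of modules.

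\begin{proposition}\label{transfer}
Let $C$ be a complex of paths such that $\cP(b,C)$ is acyclic for every null path $b$.
Then $\cP(g,C)\to\Hom^{\Z}_\Pi(M_g,M_C)$ is a quasi-isomorphism for every path $g$.
\end{proposition}
\begin{proof}
The map $\cP(g,h)\to\Hom^{\Z}_\Pi(M_g,M_h)$ is surjective.
By Lemma \ref{greedy}, its kernel $\mathcal{N}(h)$ is $K$ if there is a null path $b$ with $g\geq b\geq h$, and is zero otherwise.
We must show that $\mathcal{N}(C)$ is acyclic.

For $z\in\Z^m$, the functions \eqref{lines} are paths. Put
\[b_z=\ell_1\vee(\ell_2\wedge(\ell_3\vee(\cdots\ell_m))).\]
The map $z\mapsto b_z$ is order preserving, and its image is the set of null paths.
Indeed, each operation overwrites an initial part of the word by $0$'s or by $1$'s, so $b_z$ is null.
Conversely, a null path equals $b_z$ if we choose $\ell_k$ to agree with it along its $k$-th, possibly empty, block.

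Take a finite box $B\subset\Z^m$ such that every null path lying between $g$ and a summand of a term of $C$ is $b_z$ for some $z\in B$.
For a unit cube $\sigma$ of $B$, let $\sigma_-$ and $\sigma_+$ be its least and greatest vertices.
The cubical boundary map gives a bounded complex of functors on $\cP$,
\[\cdots\to Q_1\to Q_0\to\mathcal{N}\to0,\qquad Q_j=\bigoplus_{\dim\sigma=j,\ b_{\sigma_+}\leq g}\cP(b_{\sigma_-},-).\]
Each $Q_j(C)$ is acyclic by assumption.
So it suffices to show that this complex is exact at each path $h$ occurring in $C$.
Now $Q_\bullet(h)$ is the chain complex of the union of the cubes whose vertices lie in
\[\Omega=\{z\in B\mid g\geq b_z\geq h\}.\]
We show that this union is contractible if it is non-empty.

Let $\Omega'$ be a non-empty slice of $\Omega$ on which $z_1,\dots,z_{k-1}$ are fixed, and assume that $k$ is odd.
By distributivity, $b_z=b'\vee b''$ on $\Omega'$, where $b'$ depends only on $z_k$, and $b''$ is independent of $z_k$ (and is absent if $k=m$).
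Let $t$ be the largest value of $z_k$ on $\Omega'$.
Then $b'\leq g$ for all $z_k\leq t$, so $\Omega'$ is closed under raising $z_k$ up to $t$.
Hence its union of cubes deformation retracts onto that of the slice $z_k=t$.
For even $k$ we argue dually.
After $m$ steps we reach a point.
\end{proof}

\section{A cluster tilting object in $\CM\Pi(w)$}\label{ct}

For $w\in B(N,d)$ and a reduced expression $\bw=(X_1,\dots,X_l)$ of $w$, put
\[P(w)=\bigoplus_{I\in V(w)}M_I,\qquad M(\bw)=\bigoplus_{I\in V(\bw)}M_I,\qquad\Pi(w)=\End_\Pi(P(w)).\]
The module $M(\bw)$ is basic with $l$ indecomposable summands.

\begin{lemma}\label{rigid}
$M(\bw)$ is rigid.
\end{lemma}
\begin{proof}
Let $g$ and $h$ have words $I\in V(w^{(s)})$ and $J\in V(w^{(t)})$.
If $\kappa(g,h)>m$, then $I$ and $J$ alternate with opposite signs on some $m+1$ positions.
Deleting the first or the last position, we find elements of both $\Alt^+(I)\cap\Alt^-(J)$ and $\Alt^-(I)\cap\Alt^+(J)$.
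Then neither of $w^{(s)}$ and $w^{(t)}$ contains the other, which is absurd.
So $\kappa(g,h)\leq m$, and we apply Theorem \ref{ext} and Proposition \ref{compare} (a).
\end{proof}

\subsection{Resolutions of simple modules}
Let $X=\{i_1<\dots<i_q\}\subset[N]$, and let $h$ be a path whose word alternates on $X$.
The set $X$ cuts $\{0,\dots,N\}$ into the $q+1$ non-empty intervals
\[[0,i_1-1],\ [i_1,i_2-1],\ \dots,\ [i_q,N].\]
Let $h^*$ be the path with $h\leq h^*\leq h+1$ whose word differs from that of $h$ exactly on $X$.
Then $h^*-h$ is $1$ on every other interval; call these intervals $E_1,\dots,E_s$.
For $S\subset[s]$, let $h_S$ be obtained from $h$ by adding $1$ on the $E_j$ with $j\in S$.
This is a path, and its word agrees with that of $h$ outside $X$.
It alternates on $X$ only for $S=\emptyset$ and $S=[s]$.
Let $C(h,X)$ be the Koszul complex of paths
\[h^*\to\cdots\to\bigoplus_{|S|=2}h_S\to\bigoplus_{|S|=1}h_S\to h,\]
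with $h$ in degree zero.

\begin{lemma}\label{koszul}
Let $f$ be a path.
The complex $\cP(f,C(h,X))$ is acyclic, unless $f\geq h$ and $f$ agrees with $h$ at some point of each $E_j$.
In that case its cohomology is $K$ in degree zero, and there is a $q$-subset $X'$ on which the words of $f$ and $h^*$ read as those of $h$ and $h^*$ do on $X$.
\end{lemma}
\begin{proof}
If $f\geq h$, then $f\geq h_S$ holds exactly when $S\subset\{j\mid f>h\text{ at every point of }E_j\}$.
This gives the cohomology.
In the exceptional case, choose one point in each of the $q+1$ intervals, with $f=h$ at the points in the $E_j$.
At these points $f-h^*$ is alternately $-1$ and non-negative.
So between the $k$-th point and the next one, there is a position at which $f-h^*$ changes in the same direction as $h-h^*$ does at $i_k$.
These positions form $X'$.
\end{proof}

The next proof is modelled on the quasi-hereditary structures found for $d=1$ in \cite{GLS,IR}.

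\begin{proposition}\label{gldim}
Let $\Lambda=\End_\Pi(M(\bw))$.
\begin{itemize}
\item[(a)] $\Lambda$ has finite global dimension.
\item[(b)] If a non-null word $I$ dies at a step $\leq t$, then the minimal projective resolution of the simple $\Lambda$-module at $M_I$ involves only the summands of $M(X_1,\dots,X_t)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\cV\subset\cP$ be the full subcategory of paths with words in $V(\bw)$.
We consider contravariant functors on $\cV$, and write $S_h$ for the simple functor at $h$.
Suppose that the word of $h$ is born or dies at step $t$.
By Lemma \ref{step}, the terms of $C(h,X_t)$ have words in $V(w^{(t-1)})\cup V(w^{(t)})$.
By Lemma \ref{koszul}, this complex gives a projective resolution of a functor of finite length, in which $S_h$ occurs once.
Any other composition factor $S_f$ has a word $J$ different from that of $h$, since $f$ agrees with $h$ somewhere.
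Let $X'$ be as in Lemma \ref{koszul}.
\begin{itemize}
\item If $h$ is born at step $t$, then $X'\in\Alt^+(J)\cap\Alt^-(I^-)$. So $X'\notin w^{(t-1)}$, and $J$ is born after step $t$.
\item If $h$ dies at step $t$, then $X'\in\Alt^-(J)\cap\Alt^+(I^+)$. So $X'\in w^{(t)}$, and $J$ dies before step $t$.
\end{itemize}
By descending induction on the step of birth, $S_h$ is resolved by a complex $C$ of paths in $\cV$ for every non-null $h\in\cV$.
By ascending induction on the step of death, if $h$ dies at a step $\leq t$, then $S_h$ is resolved by a complex $C$ of paths with words in $V(X_1,\dots,X_t)$.

All null paths belong to $\cV$.
So for non-null $h$, each of these complexes satisfies the assumption of Proposition \ref{transfer}.
Summing over all degree shifts, we see that $\Hom_\Pi(M(\bw),M_C)$ is a projective resolution of the simple $\Lambda$-module at $M_h$.
\end{proof}

\subsection{The maximal element}

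\begin{theorem}\label{tilings}
For $U\in B(N,d+1)$, put $T(U)=\bigoplus_{I\in V(U)}M_I$.
\begin{itemize}
\item[(a)] $T(U)$ is an $m$-cluster tilting object of $\mod\Pi$, and it determines $U$.
\item[(b)] Let $U'$ cover $U$, and write $T(U)=L\oplus M_{I^-}$ and $T(U')=L\oplus M_{I^+}$. Then there is an exact sequence
\[0\to M_{I^+}\to L_r\to\cdots\to L_1\to M_{I^-}\to0\]
with $L_j\in\add L$, which stays exact under $\Hom_\Pi(L,-)$. Thus $T(U')$ is the $r$-fold mutation of $T(U)$ at $M_{I^-}$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) By Proposition \ref{ms} and Lemma \ref{vertices} (b), $T(U)=M(\bw)$ for a reduced expression $\bw$ of $w_0$.
This module is rigid, has $\Pi$ as a summand, and has an endomorphism algebra of finite global dimension.
So it is $m$-cluster tilting by Lemma \ref{frob}.
It determines $U$ by Proposition \ref{compare} (c) and Lemma \ref{vertices} (a).

(b) Write $U'=U\sqcup\{Y\}$, and apply Lemma \ref{step} to $B(N,d+1)$.
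Let $h$ have word $I^-$ and put $C=C(h,Y)$. Here $q=m+1$ and $s=r+1$, so $M_C$ has the stated form.
If $M_f$ is zero or projective, then the word of $f$ does not alternate on any $m+1$ positions, and so $\cP(f,C)$ is acyclic by Lemma \ref{koszul}.
Hence $M_C$ is exact by Proposition \ref{transfer}.
Since $T(U')$ is rigid and $r<m$, dimension shifting shows that $\Hom_\Pi(L,M_C)$ is exact.
\end{proof}

\begin{example}
Let $n=d=2$. Then $\Pi$ is the radical square zero algebra of an oriented $3$-cycle.
The maximum of $B(4,2)$ has two reduced expressions, namely $(123,124,134,234)$ and its reverse.
For the first one, the words born are $1010$, $1011$, $1001$, $1101$, and $M(\bw)=M_{1010}\oplus\Pi$.
The second one gives $M_{0101}\oplus\Pi$.
The modules $M_{1010}$ and $M_{0101}$ are simple.
The third simple module also gives a $3$-cluster tilting module, so the map $U\mapsto T(U)$ is not surjective in general.
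\end{example}

\subsection{Arbitrary elements}\label{arbitrary}
Extend the reduced expression $\bw$ of $w$ to a reduced expression $\bw_0$ of $w_0$, and write
\[T:=M(\bw_0)=T_-\oplus P\oplus T_+,\qquad\text{where }P=P(w)\text{ and }T_-\oplus P=M(\bw).\]
The summands of $T_-$ die at steps $\leq l$, and those of $T_+$ are born at steps $>l$.
Since $\Pi\in\add(P\oplus T_+)$, the category $\cE=(P\oplus T_+)^\perp$ is Frobenius by Lemma \ref{frob}.
Let $\cC(w)$ be the full subcategory of objects of $\cE$ which have no non-zero summand in $\add T_+$.

\begin{theorem}\label{main}
Let $w\in B(N,d)$, and let $\bw$ be a reduced expression of $w$.
\begin{itemize}
\item[(a)] $\cC(w)$ is extension closed in $\mod\Pi$. It is a Frobenius category with projective objects $\add P(w)$, and its stable category is $m$-Calabi-Yau.
\item[(b)] $M(\bw)$ is an $m$-cluster tilting object of $\cC(w)$.
\item[(c)] $\Pi(w)$ is Iwanaga-Gorenstein, and $\Hom_\Pi(P(w),-):\cC(w)\to\CM\Pi(w)$ is an equivalence.
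\item[(d)] $\cC(w)$ depends only on $w$, and it determines $w$. If $w\leq w'$, then $\cC(w)\subset\cC(w')$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $\Lambda=\End_\Pi(T)$, and let $S_\pm$ be the sum of the simple $\Lambda$-modules at the summands of $T_\pm$.
By Proposition \ref{gldim} (b), we have $\Ext^*_\Lambda(S_-,S_+)=0$.
For $X\in\cE$, put
\[\Phi^j(X)=\Ext^j_\Lambda(\Hom_\Pi(T,X),S_+).\]
Let $0\to X\to Y\to Z\to0$ be exact in $\cE$.
The cokernel of $\Hom_\Pi(T,Y)\to\Hom_\Pi(T,Z)$ embeds in $\Ext^1_\Pi(T,X)$, whose composition factors lie in $\add S_-$.
Hence the $\Phi^j$ form a long exact sequence.
For $j>0$ they vanish on the projective objects of $\cE$, so $\Phi^j(X)\simeq\Phi^{j+1}(X')$ for a cosyzygy $X'$ of $X$ in $\cE$.
Since $\Lambda$ has finite global dimension, $\Phi^j=0$ for all $j>0$.
Thus $\Phi^0$ is exact on $\cE$.

Let $X\in\cE$ have no non-zero projective summand in $\cE$, and let $Q^\bullet$ be its minimal complete resolution in $\cE$.
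The complex $\Phi^0(Q^\bullet)$ is acyclic.
Its differentials vanish, because those of $Q^\bullet$ are radical morphisms in $\add T$.
So $\Phi^0(Q^i)=0$, which means $Q^i\in\add P$, for all $i$.
In particular $\Phi^0(X)=0$.

It follows that $\cC(w)$ is the kernel of the exact functor $\Phi^0$.
Hence it is extension closed, and it is Frobenius with projective objects $\add P$ and with the same stable category as $\cE$.
By Lemma \ref{frob}, in this category we have
\[\UHom(X,Y[1])\simeq\Ext^1_\Pi(X,Y)\simeq\kD\Ext^{m-1}_\Pi(Y,X)\simeq\kD\UHom(Y[1],X[m]).\]

(b) By Theorem \ref{tilings}, $\cC(w)\cap M(\bw)^\perp=\cC(w)\cap T^\perp=\cC(w)\cap\add T=\add M(\bw)$.

(c) This follows from (a), Proposition \ref{gldim} (a) and Theorem \ref{kiwy}.

(d) A projective presentation of $X$ in $\cC(w)$ shows that $X\simeq P\otimes_{\Pi(w)}\Hom_\Pi(P,X)$.
So $\cC(w)=P\otimes_{\Pi(w)}\CM\Pi(w)$, which is independent of $\bw_0$.
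This category determines $P$, hence $V(w)$ and $w$.
If $w\leq w'$, choose $\bw_0$ passing through both. The inclusion is then clear from the definition.
\end{proof}

\section{Silting and tilting objects in $\UCM^{\Z}\Pi(w)$}\label{st}

We keep the notation of Subsection \ref{arbitrary}.
The grading of $P$ makes $\Pi(w)$ a graded algebra.
By Theorem \ref{main}, we may identify $\CM^{\Z}\Pi(w)$ with the category of graded $\Pi$-modules whose underlying modules lie in $\cC(w)$.
By \eqref{duality} and Proposition \ref{compare} (a), the last calculation in the proof of Theorem \ref{main} (a) shows that $\UCM^{\Z}\Pi(w)$ has the Serre functor $[m](-1)$.

Recall that an object $M$ of a triangulated category is {\it silting} if it generates the category as a thick subcategory and $\Hom(M,M[j])=0$ for $j>0$.
It is {\it tilting} if this vanishing holds for $j<0$ as well.

\subsection{A silting object}
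As in \cite[Section 3]{Ki}, we prove generation by means of higher almost split sequences.
The order on paths controls their terms.

\begin{lemma}\label{ar}
Let $M_h$ be a degree shift of an indecomposable summand of $T_-$.
There is an exact sequence
\[0\to M_{h+1}\to B_m\to\cdots\to B_1\to M_h\to0\]
in $\mod^{\Z}\Pi$ which $\Hom_\Pi(T,-)$ takes to the minimal projective resolution of the simple $\Lambda$-module at $M_h$.
Each $B_j$ is a sum of modules $M_g$, where the word of $g$ lies in $V(\bw)$, $h\leq g\leq h+1$ and $g\neq h,h+1$.
\end{lemma}
\begin{proof}
Write the minimal graded resolution as $\Hom_\Pi(T,C)$, with $C^0=M_h$.
By Proposition \ref{gldim}, the complex $C$ is bounded and involves only words in $V(\bw)$.
It is exact, since $\Pi\in\add(P\oplus T_+)$.

For a non-null path $g$ with word in $V(\bw_0)$, the spectral sequence $E_1^{i,j}=\Ext_R^j(M_g,C^i)$ therefore converges to zero.
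As $T$ is rigid, only the rows $j=0$ and $j=m$ occur.
By \eqref{duality}, the row $j=m$ is $\kD\Hom^{\Z}_\Pi(C,M_{g+1})$.
Hence $\Hom^{\Z}_\Pi(C,M_{g+1})$ is acyclic for $g\neq h$, and for $g=h$ its cohomology is $K$ at the term $C^{-m-1}$.
Since $C$ has radical differentials, $\Hom_\Pi(C,T)$ is the minimal graded projective resolution of the simple $\Lambda^{\rm op}$-module at $M_{h+1}$.
Thus $C$ begins with $C^{-m-1}=M_{h+1}$.

By the minimality of both resolutions, each summand of a middle term has a non-zero radical morphism to the next term and one from the previous term.
The inequalities now follow from Proposition \ref{compare} (b).
\end{proof}

\begin{theorem}\label{silting}
For any reduced expression $\bw$ of $w$, the object $M=M(\bw)$ is silting in $\UCM^{\Z}\Pi(w)$.
\end{theorem}
\begin{proof}
For $0<j<m$ we have $\UHom^{\Z}(M,M[j])=0$ by Lemma \ref{rigid}.
For $j\geq m$, this space is dual to $\UHom^{\Z}(M,\Omega^{j-m}M(-1))$.
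By Lemma \ref{proj} (a), $M$ and $P$ are generated in degree zero.
So $M$ has a projective resolution with terms in $\add\{P(i)\mid i\leq0\}$, and $\Omega^{j-m}M(-1)$ is concentrated in positive degrees.
Thus the space vanishes.

By Proposition \ref{gldim} (a), each object of $\CM^{\Z}\Pi(w)$ has a finite resolution by sums of modules $M_h$ with words in $V(\bw)$.
So it remains to show $M_h\in\thick M$ for $h$ as in Lemma \ref{ar}.
This holds if $h(0)=-1$.
The sequence in that lemma stays exact under $\Hom_\Pi(P,-)$, so in the stable category each of its end terms lies in the thick subcategory generated by the other terms.
If $h(0)\geq0$, we apply the lemma to $h-1$ and use ascending induction on $\sum_ph(p)$.
If $h(0)\leq-2$, we apply it to $h$ and use descending induction on $\sum_ph(p)$.
\end{proof}

\subsection{A tilting object}

\begin{definition}\label{ending}
Let $c\in B(N,d)$ be the set of all $m$-subsets containing $1$.
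A reduced expression {\it ends with $c$} if its last $|c|$ entries are the elements of $c$.
\end{definition}

For $d=1$, the set $c$ is the inversion set of a Coxeter element for a linear orientation, and our condition is a special case of the $c$-ending condition of \cite{Ki}.

\begin{lemma}\label{existence}
Every $w\in B(N,d)$ with $c\subset w$ has a reduced expression which ends with $c$.
\end{lemma}
\begin{proof}
The set $w\setminus c$ is consistent, and we start with a reduced expression of it.
Apply Proposition \ref{ms} (b) to the ground set $\{2,\dots,N\}$ and to $d-1$.
We get an enumeration of the $d$-subsets in which, for every $m$-subset $Y$, the sets $Y_j$ occur with $j$ increasing if $Y\in w$, and with $j$ decreasing otherwise.
Adjoin $1$ to each of these $d$-subsets and append them in this order.
All intermediate sets are consistent.
\end{proof}

\begin{theorem}\label{tilting}
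Assume that $\bw$ ends with $c$, and put $M=M(\bw)$ and $A=\UEnd^{\Z}(M)$.
\begin{itemize}
\item[(a)] $M$ is a tilting object of $\UCM^{\Z}\Pi(w)$.
\item[(b)] $A$ has global dimension at most $m$.
\item[(c)] There is a triangle equivalence $\UCM^{\Z}\Pi(w)\simeq\Db(\mod A)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $I\in V(\bw)$ be non-null.
If $I$ begins with $0$, then $\Alt^-(I)$ meets $c$, and so $I\notin V(w)$.
If $I$ begins with $1$, then $\Alt^+(I)$ meets $c$ and $\Alt^-(I)$ does not.
In this case $I$ is born during the last $|c|$ steps and does not die, so $I\in V(w)$.
Thus the words of $T_-$ begin with $0$, and those of $P$ begin with $1$.
By Proposition \ref{compare} (b),
\begin{equation}\label{vanish}
\Hom^{\Z}_\Pi(T_-,P(i))=0\quad(i\leq0),\qquad\Hom^{\Z}_\Pi(P(i),T_-)=0\quad(i>0).
\end{equation}

(a) For $j>0$, the syzygy $\Omega^jM$ embeds in an object of $\add\{P(i)\mid i\leq0\}$.
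So $\UHom^{\Z}(M,M[-j])=0$ by \eqref{vanish}, and the assertion follows from Theorem \ref{silting}.

(b) By \eqref{vanish}, $A=\End^{\Z}_\Pi(T_-)$.
Apply $\Hom^{\Z}_\Pi(T_-,-)$ to the sequence of Lemma \ref{ar} with $h(0)=-1$.
A summand $M_g$ with $g(0)=0$ is sent to zero by Proposition \ref{compare} (b), and so is a summand of $P$ by \eqref{vanish}.
All other summands lie in $\add T_-$.
Since $M_{h+1}$ is sent to zero, each simple $A$-module has projective dimension at most $m$.

(c) By Keller's theorem \cite[(4.3)]{Ke94}, a Krull-Schmidt stable category of a Frobenius category with a tilting object is equivalent to the perfect derived category of its endomorphism algebra. Now use (a) and (b).
\end{proof}

\section{The relationship with higher cluster categories}\label{cc}

For a finite dimensional algebra $A$ of global dimension at most $m$, put $\nu_m=\kD A[-m]\otimes^{\bf L}_A-$.
The {\it $m$-cluster category} $\mathsf{C}_m(A)$ is the triangulated hull of the orbit category $\Db(\mod A)/\nu_m$, that is, the perfect derived category of its dg orbit category \cite{Ke05,Am,IO13}.

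\begin{theorem}\label{cluster}
Under the assumptions of Theorem \ref{tilting}, there is a diagram of triangle functors, commutative up to isomorphism,
$$\xymatrix{
\Db(\mod A)\ar[r]^-{\simeq}\ar[d]&\UCM^{\Z}\Pi(w)\ar[d]^{{\rm Forget}}\\
\mathsf{C}_m(A)\ar[r]^-{\simeq}&\UCM\Pi(w).
}$$
\end{theorem}
\begin{proof}
Let $\mathcal{A}$ and $\mathcal{B}$ be the dg categories of acyclic complexes of finitely generated graded, respectively ungraded, projective $\Pi(w)$-modules.
They are enhancements of the two categories on the right.
The degree shift is an automorphism of $\mathcal{A}$, and forgetting the grading gives a dg functor $\mathcal{A}/(-1)\to\mathcal{B}$.
It induces quasi-isomorphisms on morphism complexes, because $\UHom(X,Y)=\bigoplus_i\UHom^{\Z}(X,Y(i))$.
Its image contains $M$, which generates $\UCM\Pi(w)$ by Theorem \ref{kiwy}.
Hence $\UCM\Pi(w)$ is the perfect derived category of $\mathcal{A}/(-1)$.

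The tilting object $M$ identifies $\mathcal{A}$, up to quasi-equivalence, with the dg category of perfect complexes over $A$.
Under this identification, $(-1)$ is given by a complex $\Theta$ of $A$-bimodules.
Serre duality gives isomorphisms of bimodules
\[H^j(\Theta)\simeq\UHom^{\Z}(M,M(-1)[j])\simeq\kD\UHom^{\Z}(M,M[m-j]).\]
The last term is $\kD A$ for $j=m$, and zero otherwise.
Thus $\Theta\simeq\kD A[-m]$ in the derived category of bimodules.
Isomorphic quasi-functors have quasi-equivalent dg orbit categories, compatibly with the projections \cite[Section 9]{Ke05}.
This gives the lower equivalence and the commutativity of the diagram.
\end{proof}

\end{document}
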